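\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\varphitilde}{\tilde{\varphi}}
\newcommand{\psitilde}{\tilde{\psi}}
\newcommand{\specm}{\mathcal{S}_{\mathrm{mean}}}
\newcommand{\Cal}{\mathrm{CAL}}
\newcommand{\wind}{\mathrm{wind}}
\newcommand{\Id}{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{cor}{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\sc Definition}
\newtheorem{ex}{\sc Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[The case of equality in Hutchings' inequality]{An action estimate near horseshoes, and the case of equality in Hutchings' inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

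\begin{document}

\begin{abstract}
Hutchings' inequality, in the unconditional form due to Bramham and Pirnapasov, places the Calabi invariant of a smooth symplectic isotopy of the disc between the infimum and the supremum of the mean actions of its interior periodic orbits. We determine when equality occurs: both inequalities are strict unless the time-one map has finite order or is a pseudo-rotation. The main step is an estimate for the action of orbits passing close to a horseshoe. It holds for exact area-preserving diffeomorphisms of any compact surface with boundary.
\end{abstract}

\maketitle

\section{Introduction}

We first describe the result on the disc. Let $\D$ be the closed unit disc, with its standard area form $\omega_0$ scaled to have total area $1$. Let $\varphitilde=\{\varphi_t\}_{t\in[0,1]}$ be a symplectic isotopy of $\D$ from the identity to a map $\varphi$. Maps and isotopies are $C^\infty$ unless we say otherwise, and nothing is assumed about their behaviour at the boundary. The isotopy has an action function $\sigma:\D\to\R$, whose integral is the Calabi invariant $\Cal(\varphitilde)$. The average $\overline\sigma(z)$ of $\sigma$ over the orbit of a periodic point $z$ is the mean action of $z$, and $\specm(\varphitilde)$ is the set of mean actions of the interior periodic points. The definitions are recalled in Section \ref{S:action}.

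\begin{thm}[{Bramham--Pirnapasov \cite[Theorem 2 and Corollary 1]{BP}}]\label{T:BP}
Every symplectic isotopy $\varphitilde$ of $(\D,\omega_0)$ satisfies
\begin{equation}\label{E:weak}
\inf\specm(\varphitilde)\ \leq\ \Cal(\varphitilde)\ \leq\ \sup\specm(\varphitilde).
\end{equation}
\end{thm}

The first inequality was found by Hutchings \cite{H}, for maps that are rotations near the boundary and whose Calabi invariant is below the boundary rotation number. These two hypotheses were removed in \cite{P} and \cite{BP} respectively.

Our main result settles the case of equality. We call $\varphi$ a \emph{pseudo-rotation} if its only periodic point is an interior fixed point.

\begin{thm}\label{T:main}
Let $\varphitilde$ be a symplectic isotopy of $(\D,\omega_0)$. If $\varphi$ has finite order or is a pseudo-rotation, then $\specm(\varphitilde)=\{\Cal(\varphitilde)\}$. In every other case
\begin{equation}\label{E:strict}
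\inf\specm(\varphitilde)\ <\ \Cal(\varphitilde)\ <\ \sup\specm(\varphitilde).
\end{equation}
\end{thm}

There is no further restriction on these three numbers: every strictly increasing triple occurs, see Example \ref{Ex:twist}. We record two consequences.

\begin{cor}\label{C:compact}
Suppose that $\varphitilde$ is compactly supported in the interior of $\D$ and that $\varphi\neq\Id$. If $\Cal(\varphitilde)\leq0$, then $\varphi$ has an interior periodic point of negative mean action.
\end{cor}

Here the new case is $\Cal(\varphitilde)=0$. For isotopies $C^1$-close to the identity, Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{ABHS} proved this statement with a fixed point in place of a periodic point.

\begin{cor}\label{C:rate}
Suppose that $\varphi$ has infinite order and is not a pseudo-rotation. Then there is $q_0\in\N$ such that, for every positive multiple $q$ of $q_0$, the map $\varphi^q$ has fixed points $z_-,z_+\in\D$ with
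\[
\Cal(\varphitilde)-\frac1q\ <\ \overline\sigma(z_-)\ <\ \Cal(\varphitilde)\ <\ \overline\sigma(z_+)\ <\ \Cal(\varphitilde)+\frac1q .
\]
\end{cor}

Three recent papers are close to ours. Alizadeh, Cristofaro-Gardiner, Pirnapasov and Shelukhin \cite{ACPS} proved that, outside the two exceptional classes in Theorem \ref{T:main}, the closure of the mean action spectrum contains an interval of positive length. So at least one of the inequalities \eqref{E:weak} is strict. Li \cite{Li} proved that this closure is always an interval, and gave sharp bounds for the gaps at a given period. Neither result prevents the Calabi invariant from being an endpoint of the interval. Qu, Wang and Yan \cite{QWY} proved that for maps without topological horseshoes the asymptotic mean action is a continuous function on $\D$, and they identified its range. The zero entropy case of Theorem \ref{T:main} follows at once from their work, as we explain in Section \ref{S:proof main}.

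Our contribution is the case of positive topological entropy. There the asymptotic mean action is no longer defined everywhere \cite[Theorem 1.6]{QWY}, and it may be constant almost everywhere. A horseshoe carries orbits of different mean actions, but it has zero area, so the Calabi invariant does not see it directly. Theorem \ref{T:BP} is used in the proof, and we do not reprove it.

\subsection{Overview of the action estimate}

Let $\Sigma$ be a compact connected surface with non-empty boundary, and let $\dot\Sigma$ be its interior. Let $\omega=d\lambda$ be an area form of total area $1$, and write $|U|$ for the area of $U\subset\Sigma$. A diffeomorphism $\varphi$ of $\Sigma$ is \emph{exact} if $\varphi^*\lambda-\lambda=d\sigma$ for some function $\sigma$, which we fix. Put $\sigma_k:=\sum_{j=0}^{k-1}\sigma\circ\varphi^j$.

\begin{thm}\label{T:estimate}
Let $\varphi$ be an exact diffeomorphism of $\Sigma$ with positive topological entropy, and let $m$ be the supremum of the mean actions of its interior periodic points. Then there are an iterate $f=\varphi^N$, $N\geq1$, and a non-empty open set $R\subset\dot\Sigma$, such that the functions $\tau_k:=kNm-\sigma_{kN}$ satisfy
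\begin{equation}\label{E:estimate}
\tau_k(z)+k|R|\ >\ 4\qquad\text{whenever } k\geq1,\ z\in R,\ f^k(z)\in R.
\end{equation}
\end{thm}

We think of $\tau_k(z)$ as the \emph{cost} of the orbit segment from $z$ to $f^k(z)$. Interior periodic orbits have non-negative cost. The mean return time to $R$ is at most $1/|R|$, so \eqref{E:estimate} says that a return to $R$ has a definite positive cost on average. This has the following consequence on every $\Sigma$.

\begin{cor}\label{C:surface}
If $\varphi$ is an exact diffeomorphism of $\Sigma$ with positive topological entropy, then
\[
\min_\nu\int_\Sigma\sigma\,d\nu\ <\ \int_\Sigma\sigma\,\omega\ <\ \max_\nu\int_\Sigma\sigma\,d\nu ,
\]
where $\nu$ ranges over the $\varphi$-invariant probability measures.
\end{cor}

To prove Theorem \ref{T:estimate} we choose a hyperbolic periodic point $p$ of positive cost in a horseshoe. An orbit that stays near $p$ for a long time pays a large cost there. If the theorem were false, arbitrarily long passages near $p$ would be compensated by excursions of very negative cost. We would like to join such excursions by shorter passages, and so obtain a periodic orbit of negative cost.

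There are two difficulties. First, the excursions are very long and we know nothing about the derivative along them, so we must control how their cost changes when they are moved. This is done in Section \ref{S:small}, by showing that a fixed diffeomorphism can only twist slowly inside a disc of small area. Secondly, each end of an excursion may be movable in only one direction, which we cannot choose. We deal with this in Section \ref{S:proof estimate}, by combining excursions from all four quadrants at $p$ and from many different scales.

The following example shows that Theorem \ref{T:main} is optimal. It is also used in the proof.

\begin{ex}\label{Ex:twist}
Let $B\subset\D$ be a closed round disc with centre $c$. Use the coordinates $a=|z-c|^2\in[0,|B|]$ and the angle $\vartheta\in\R/\Z$ about $c$, so that $\lambda_c:=a\,d\vartheta$ is a primitive of $\omega_0$. Given a smooth function $\beta:[0,|B|]\to\R$ that is constant near $0$, define $\rho$ by $a\rho'(a)=\beta'(a)$ and $|B|\rho(|B|)=\beta(|B|)$. The symplectic isotopy $g_t(a,\vartheta)=(a,\vartheta+t\rho(a))$ of $B$ satisfies
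\[
g_1^*\lambda_c-\lambda_c=d\beta .
\]
For $B=\D$ its action function is $\beta$ and its Calabi invariant is $\int_0^1\beta(a)\,da$. Circles of periodic points are dense in the region where $\beta'\neq0$, so the closure of the mean action spectrum is $\beta([0,1])$. Hence the three numbers in \eqref{E:strict} can form any strictly increasing triple.
\end{ex}

\begin{rem}
Theorem \ref{T:main} is an analogue, for the action, of Boyland's conjecture that the rotation vector of the area lies in the interior of the rotation set whenever this interior is non-empty. That conjecture was proved on the torus by Addas-Zanata \cite{AZ} for $C^{1+\varepsilon}$ diffeomorphisms and by Le Calvez and Tal \cite{LT} for homeomorphisms, and on the annulus by Conejeros and Tal \cite{CT}. The idea of controlling long orbit segments by regions bounded by stable and unstable arcs appears in \cite{AZ}. Those proofs use uniform bounds on the deviation of orbit segments from the rotation set. We have no such bound for the action.
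\end{rem}

\subsection{Proof of Theorem \ref{T:main}}\label{S:proof main}

For zero entropy we use the following statement. It is contained in Theorems 1.1, 1.4 and 1.5 of \cite{QWY}, since a map of zero entropy has no topological horseshoe.

\begin{thm}[Qu--Wang--Yan \cite{QWY}]\label{T:QWY}
Let $\varphitilde$ be a symplectic isotopy of $(\D,\omega_0)$ such that $\varphi$ has zero topological entropy. Then $\sigma_k/k$ converges uniformly to a continuous function $\overline\sigma:\D\to\R$. This function is constant if and only if $\varphi$ has finite order or is a pseudo-rotation. If it is not constant, its range is the closure of $\specm(\varphitilde)$.
\end{thm}

For positive entropy we raise the Calabi invariant by twisting many small discs, a device taken from \cite{ABHS}. Theorem \ref{T:estimate} tells us where to put the discs.

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose first that $\varphi$ has zero entropy. Then $\Cal(\varphitilde)=\int_\D\overline\sigma\,\omega_0$. The mean of a non-constant continuous function lies strictly between its extreme values, so the assertions follow from Theorem \ref{T:QWY}.

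Now suppose that $\varphi$ has positive entropy. It then has infinite order, and it has infinitely many periodic points by \cite{K}, so we must prove \eqref{E:strict}. Let $m=\sup\specm(\varphitilde)$, and take $f=\varphi^N$ and $R$ from Theorem \ref{T:estimate}.

Choose finitely many disjoint closed round discs in $R$, of total area at least $\frac45|R|$. On each such disc $B$ take the isotopy of Example \ref{Ex:twist}, with $0\leq\beta\leq3$, with $\beta=0$ near $\partial B$, and with $\int_B\beta\,\omega_0\geq\frac52|B|$. Extend by the identity to get an isotopy $\tilde g$ of $\D$, with time-one map $g$. The standard primitive $\lambda_0$ differs from $\lambda_c$ by $du$, where $u$ is linear and $|\nabla u|\leq1/2\pi$. So $\sigma_{\tilde g}=\beta+u\circ g-u$ on $B$, and $\sigma_{\tilde g}=0$ outside the discs. Therefore
\[
\sigma_{\tilde g}\leq4,\qquad \Cal(\tilde g)\geq2|R| .
\]

The isotopy $\psitilde:=\tilde g\varphitilde^N$ has time-one map $\psi=g\circ f$ and action function $\sigma_N+\sigma_{\tilde g}\circ f$. An interior periodic orbit of $\psi$ that avoids $R$ is a periodic orbit of $f$ with the same action, so its mean action is at most $Nm$. A periodic orbit that meets $R$ splits into segments between consecutive visits to $R$. If such a segment starts at $z\in R$ and has length $k$, then $\psi^j(z)=f^j(z)$ for $j<k$, and $f^k(z)\in R$. By \eqref{E:estimate} its action is
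\[
\sigma_{kN}(z)+\sigma_{\tilde g}(f^k(z))\ \leq\ kNm-\tau_k(z)+4\ <\ k\,(Nm+|R|).
\]
Thus $\sup\specm(\psitilde)\leq Nm+|R|$. Applying Theorem \ref{T:BP} to $\psitilde$ gives
\[
N\,\Cal(\varphitilde)+2|R|\ \leq\ \Cal(\psitilde)\ \leq\ Nm+|R| ,
\]
and so $\Cal(\varphitilde)\leq m-|R|/N<m$. The other half of \eqref{E:strict} follows by applying this to $\varphitilde^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:compact}]
The map $\varphi$ is the identity on a non-empty open set but not everywhere. So it is neither a pseudo-rotation nor of finite order, and \eqref{E:strict} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:rate}]
Let $E_q$ be the set of mean actions of the fixed points of $\varphi^q$. By \cite[Theorem 1]{Li}, every open interval of length $1/q$ contained in the convex hull of $E_q$ meets $E_q$. Theorem \ref{T:main} gives two periodic orbits with mean actions $u<\Cal(\varphitilde)<v$. Let $q_0$ be a common multiple of their periods such that $1/q_0$ is smaller than both $\Cal(\varphitilde)-u$ and $v-\Cal(\varphitilde)$.
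\end{proof}

\begin{proof}[Proof of Corollary \ref{C:surface}]
Let $M:=\max_\nu\int\sigma\,d\nu$, so that $M\geq m$. Take $f$ and $R$ from Theorem \ref{T:estimate}. Let $k(z)$ be the first return time to $R$ under $f$, and put $\Omega:=\bigcup_{j\in\Z}f^j(R)$. By Kac's formula and \eqref{E:estimate},
\[
\int_\Omega(NM-\sigma_N)\,\omega\ \geq\ \int_\Omega\tau_1\,\omega\ =\ \int_R\tau_{k(z)}(z)\,\omega\ \geq\ 4|R|-|R|\,|\Omega|\ >\ 0 .
\]
The integral of $NM-\sigma_N$ over $\Sigma\setminus\Omega$ is non-negative, because $\sum_{j<N}\varphi^j_*(\omega|_{\Sigma\setminus\Omega})$ is a $\varphi$-invariant measure. Hence $\int_\Sigma\sigma\,\omega<M$. For the other inequality use $\varphi^{-1}$ and the function $-\sigma\circ\varphi^{-1}$.
\end{proof}

The rest of the article proves Theorem \ref{T:estimate}. Section \ref{S:prelim} fixes conventions and selects the point $p$. Section \ref{S:small} compares the costs of nearby orbit segments, and Section \ref{S:proof estimate} completes the argument.

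\section{Preliminaries}\label{S:prelim}

\subsection{The action function and the Calabi invariant}\label{S:action}

For an exact diffeomorphism $\varphi$ of $\Sigma$ we have $d\sigma_k=(\varphi^k)^*\lambda-\lambda$. Equivalently,
\begin{equation}\label{E:difference}
\sigma_k(z')-\sigma_k(z)=\int_{\varphi^k(c)}\lambda-\int_c\lambda
\end{equation}
for every path $c$ from $z$ to $z'$. If $\varphi^k(z)=z$, the \emph{mean action} of $z$ is $\overline\sigma(z):=\sigma_k(z)/k$.

On $\D$ we use $\lambda_0=\frac1{2\pi}(x\,dy-y\,dx)$ and $\omega_0=d\lambda_0$. Every area-preserving diffeomorphism of $\D$ that preserves orientation is exact. As in \cite{ABHS,BP}, the \emph{action function} $\sigma=\sigma_{\varphitilde}$ of a symplectic isotopy is the primitive of $\varphi^*\lambda_0-\lambda_0$ whose value at each $z\in\partial\D$ is the integral of $\lambda_0$ along $t\mapsto\varphi_t(z)$. The \emph{Calabi invariant} is $\Cal(\varphitilde):=\int_\D\sigma\,\omega_0$. The action function of a composition is
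\[
\sigma_{\psitilde\varphitilde}=\sigma_{\varphitilde}+\sigma_{\psitilde}\circ\varphi .
\]
It follows that $\Cal$ is a homomorphism, and that $\specm(\varphitilde^N)=N\specm(\varphitilde)$ for each integer $N\neq0$.

\subsection{A hyperbolic point of positive cost}

A \emph{branch} of the stable or unstable manifold of a hyperbolic periodic point $p$ is one of the two half-lines into which $p$ divides it.

\begin{lem}\label{L:p}
In the setting of Theorem \ref{T:estimate} there is a hyperbolic periodic point $p\in\dot\Sigma$ with $\overline\sigma(p)<m$, such that each branch of $W^u(p)$ has a transverse intersection with each branch of $W^s(p)$.
\end{lem}

The fact that the mean action is not constant on a horseshoe is known, see \cite[Section 9]{QWY}. We include the short argument.

\begin{proof}
An ergodic measure of positive entropy gives no mass to $\partial\Sigma$. So Katok's theorem \cite{K} gives a hyperbolic periodic point in $\dot\Sigma$ with a transverse homoclinic point. By the Birkhoff--Smale theorem \cite[Section 6.5]{KH}, some iterate $F=\varphi^l$ has a horseshoe $\Lambda$, conjugate to the full shift on two symbols and contained in a rectangle in $\dot\Sigma$. Each point of $\Lambda$ lies on a horizontal unstable arc, which depends continuously on its past itinerary, and on a vertical stable arc, which depends continuously on its future itinerary. These arcs cross the rectangle, and distinct arcs of the same kind are disjoint. Each horizontal arc meets each vertical arc exactly once, transversally and in a point of $\Lambda$.

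Suppose that all periodic points of $\Lambda$ have mean action $m$. By Liv\v sic's theorem \cite[Theorem 19.2.1]{KH}, $\sigma_l-lm=b\circ F-b$ on $\Lambda$ for a continuous function $b$. Let $c$ be a piece of a vertical or horizontal arc, from $z\in\Lambda$ to $z'\in\Lambda$. By \eqref{E:difference}, for all $n\in\Z$,
\[
\int_{F^n(c)}\lambda-\int_c\lambda=b(F^n(z'))-b(F^n(z))-b(z')+b(z).
\]
Letting $n\to+\infty$ in the vertical case and $n\to-\infty$ in the horizontal case gives $\int_c\lambda=b(z')-b(z)$. So $\lambda$ integrates to zero around a quadrilateral formed by two horizontal and two vertical arcs. This contradicts Stokes' theorem.

Hence some periodic point of $\Lambda$ has mean action less than $m$. Then infinitely many do, since an orbit of $\Lambda$ that follows this one for most of its period has nearly the same mean action. Each arc contains at most one periodic point. We can therefore choose a periodic point $p\in\Lambda$ with $\overline\sigma(p)<m$ that lies on none of the four outermost arcs.

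There is a finite word $w$ such that all vertical arcs whose future itinerary begins with $w$ lie to the right of $p$. Likewise there is a word $w'$ such that all horizontal arcs whose past itinerary ends with $w'$ lie above $p$. After lengthening $w$ we may assume that the length $n$ of $ww'$ is a multiple of twice the period of $p$. Then $F^n$ fixes $p$ and preserves its four branches. Consider the point of $\Lambda$ whose past is that of $p$, and whose future is $ww'$ followed by the future of $p$. It lies on the right branch of $W^u(p)$, and its image under $F^n$ lies on the upper branch of $W^s(p)$. So it is a transverse intersection of these two branches. The other three pairs are treated in the same way.
\end{proof}

From now on we fix such a point $p$, and an iterate $f=\varphi^N$ which fixes $p$ and whose derivative there has positive eigenvalues $\mu>1$ and $\mu^{-1}$. Put $\tau:=Nm-\sigma_N$. The functions in Theorem \ref{T:estimate} are $\tau_k=\sum_{j<k}\tau\circ f^j$, and
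\begin{equation}\label{E:tau}
d\tau_k=\lambda-(f^k)^*\lambda,\qquad \theta:=\tau(p)>0,\qquad \tau_k(z)\geq0\ \text{ if } f^k(z)=z\in\dot\Sigma .
\end{equation}

\section{Comparing actions on sets of small area}\label{S:small}

Since $\Sigma$ is orientable and has non-empty boundary, there is an immersion $\iota:\Sigma\to\R^2$, which we fix. For the disc one can take the inclusion. We call a $C^1$ arc $b$ in $\Sigma$ \emph{monotone} if $\ell\circ\iota\circ b$ is injective for some non-zero linear function $\ell:\R^2\to\R$. An \emph{open disc} means an open set homeomorphic to $\R^2$.

\begin{lem}\label{L:small}
For every $\varepsilon>0$ there is $\alpha>0$ with the following property. Let $H,V\subset\dot\Sigma$ be open discs with $|H|+|V|\leq\alpha$. Let $k\geq1$, and let $z,z'$ lie in the same connected component $E$ of $H\cap f^{-k}(V)$. Let $c$ be a path in $H$ from $z$ to $z'$, and $c'$ a path in $V$ from $f^k(z)$ to $f^k(z')$, each made of at most three monotone arcs. Then
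\[
\Big|\tau_k(z')-\tau_k(z)-\int_c\lambda+\int_{c'}\lambda\Big|\ \leq\ (15+\varepsilon k)\,(|H|+|V|).
\]
\end{lem}

What matters is that $\varepsilon$ is arbitrarily small and that $\alpha$ does not depend on $k$. As in \cite{Be}, we write a difference of actions as an integral of winding numbers. Here the winding numbers are computed on an auxiliary surface of small area.

\begin{proof}
{\bf Step 1: The constant $\alpha$.} Fix an integer $L\geq3/\varepsilon$. The matrices $D(\iota\circ f^i)\,(D\iota)^{-1}$, $0\leq i\leq L$, are invertible and depend continuously on the point of the compact surface $\Sigma$. So there is $\delta>0$ with the following property.
\begin{itemize}
\item[$(*)$] Let $b$ be a path in $\Sigma$ such that $\iota\circ b$ is a straight segment of length less than $\delta$, traversed at unit speed. Then for $0\leq i\leq L$, the velocity of $\iota\circ f^i\circ b$ always makes an acute angle with its initial velocity.
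\end{itemize}
Choose $\alpha$ so small that $\iota(U)$ has Euclidean area less than $\pi\delta^2$ whenever $U$ is open and $|U|\leq\alpha$.

\medskip
{\bf Step 2: An auxiliary surface.} Let $X$ be obtained from the disjoint union of $H$ and $f^{-k}(V)$ by identifying the two copies of $E$. As $E$ is open and closed in $H\cap f^{-k}(V)$, the space $X$ is a Hausdorff surface, and the natural map $\Pi:X\to\Sigma$ is a local diffeomorphism. By van Kampen's theorem $X$ is simply connected. It immerses in the plane, so it is diffeomorphic to $\R^2$. Its area with respect to $\Pi^*\omega$ is at most $|H|+|V|$.

Regard $c$ as a path in $H\subset X$, and $c'':=f^{-k}(c')$ as a path in $f^{-k}(V)\subset X$. They have the same endpoints in $X$, so $\gamma:=c''-c$ is a closed curve. Integrating $d\tau_k$ along $c''$ and using Stokes' theorem,
\begin{equation}\label{E:stokes}
\tau_k(z')-\tau_k(z)-\int_c\lambda+\int_{c'}\lambda\ =\ \int_\gamma\Pi^*\lambda\ =\ \int_X\wind(\gamma,\cdot)\,\Pi^*\omega ,
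\end{equation}
where $\wind$ is the winding number in $X\cong\R^2$. It remains to show that $|\wind(\gamma,q)|\leq15+\varepsilon k$ for each $q\in X$ not on $\gamma$. Fix such a point $q$.

\medskip
{\bf Step 3: Rays.} A \emph{ray} is a properly embedded half-line in $X$ starting at $q$. The lifts of a ray $r$ cut the universal cover of $X\setminus\{q\}$ into strips. Number the strips consecutively in the positive direction, and count each lift of $r$ as part of the strip that follows it. For a path $b$ in $X\setminus\{q\}$, let $b\cdot r$ be the number of the strip in which a lift of $b$ ends, minus the number of the strip in which it starts. This is additive under concatenation, and $\wind(\gamma,q)=c''\cdot r-c\cdot r$. If two rays $r,r'$ meet only at $q$, then their lifts alternate, so
\begin{equation}\label{E:disjoint rays}
|b\cdot r-b\cdot r'|\leq1\qquad\text{for every path } b .
\end{equation}

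For $0\leq j\leq k$ consider the immersion $d_j:=\iota\circ f^j\circ\Pi:X\to\R^2$. Given a unit vector $v$, the \emph{$j$-ray} with direction $v$ is the maximal lift $[0,T)\to X$, starting at $q$, of the path $t\mapsto d_j(q)+tv$. We call $T$ its length. It is clearly injective. It is also proper: if $T=\infty$ its image under $d_j$ goes to infinity, and if $T<\infty$ it is a maximal integral curve of a vector field with finite lifetime. So it is a ray. Distinct $j$-rays meet only at $q$.

Let $b$ be one of the monotone arcs of $c$, and $\ell$ the corresponding linear function. A $0$-ray $r$ with direction in $\ker\ell$ meets $b$ at most once, so $|b\cdot r|\leq1$. By \eqref{E:disjoint rays}, $|b\cdot r|\leq2$ for every $0$-ray. The same reasoning applies to $c''$ and the $k$-rays, since $d_k\circ c''=\iota\circ c'$. Thus
\begin{equation}\label{E:ends}
|c\cdot r|\leq6\ \text{ for all $0$-rays } r,\qquad |c''\cdot r|\leq6\ \text{ for all $k$-rays } r .
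\end{equation}

\medskip
{\bf Step 4: From $0$-rays to $k$-rays.} Let $0\leq j<j'\leq k$ with $j'-j\leq L$. The set $d_j(X)=\iota\big(f^j(H)\cup f^{j-k}(V)\big)$ has Euclidean area less than $\pi\delta^2$. Hence some $j$-ray $r$ has length less than $\delta$. Let $v$ be the initial direction of $d_{j'}\circ r$. By $(*)$, applied to $f^j\circ\Pi\circ r$, we have
\[
\big\langle d_{j'}(r(t))-d_{j'}(q),\,v\big\rangle>0\qquad\text{for } t>0 .
\]
So $r$ meets the $j'$-ray with direction $-v$ only at $q$. Using \eqref{E:disjoint rays} three times, we get $|c\cdot r_1-c\cdot r_2|\leq3$ for every $j$-ray $r_1$ and every $j'$-ray $r_2$.

We can pass from $0$ to $k$ in $\lceil k/L\rceil$ such steps. Together with \eqref{E:ends} this gives, for any $k$-ray $r$,
\[
|\wind(\gamma,q)|\ \leq\ |c''\cdot r|+|c\cdot r|\ \leq\ 12+3\lceil k/L\rceil\ \leq\ 15+\varepsilon k .
\]
The lemma now follows from \eqref{E:stokes}.
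\end{proof}

\section{Proof of Theorem \ref{T:estimate}}\label{S:proof estimate}

\subsection{Passages near the hyperbolic point}\label{S:passages}

By Hartman's theorem \cite{Ha}, a smooth surface diffeomorphism is $C^1$-conjugate to its linear part near a hyperbolic fixed point. After rescaling, we get $C^1$ coordinates $(x,y)$ centred at $p$, defined on a neighbourhood of the square $Q=[-\mu^3,\mu^3]^2$, such that
\[
f(x,y)=(\mu x,\mu^{-1}y)
\]
whenever $(x,y)$ and $(\mu x,\mu^{-1}y)$ both lie in $Q$. We rescale so much that $Q\subset\dot\Sigma$ and that the derivative of $\iota$ in these coordinates is almost constant on $Q$. Then every straight segment in $Q$ is a monotone arc.

The letters $s,t$ will denote signs. A \emph{passage} of length $n\geq1$ through the quadrant $(s,t)$ is an orbit segment from $(s\mu^{-n}u,\,tv)$ to $(su,\,t\mu^{-n}v)$, where $u,v\in[\mu^{-3},\mu^3]$. The sum of $|x|+|y|$ over the points of a passage is bounded independently of $n$, and $\tau$ is Lipschitz on $Q$. So there is a constant $C_0>0$ such that
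\begin{equation}\label{E:passage}
|\tau_n(z)-n\theta|\leq C_0\qquad\text{if $z$ is the initial point of a passage of length } n .
\end{equation}

By Lemma \ref{L:p}, each half of the $x$-axis contains a transverse homoclinic point with $\mu^{-1}\leq|x|<1$ and another with $\mu<|x|\leq\mu^2$. So for some small $h_0>0$ there are arcs of $W^s(p)$ of the form $sx=a_s(y)$ and $sx=b_s(y)$, $|y|\leq h_0$, with
\[
\mu^{-3}<a_s(y)<1,\qquad \mu<b_s(y)<\mu^3 .
\]
In the same way there are arcs $ty=a'_t(x)$ and $ty=b'_t(x)$, $|x|\leq h_0$, of $W^u(p)$ that satisfy the same bounds. For $0<h\leq h_0$ define the open discs
\begin{align*}
H_s(h)&:=\{\,|y|<h,\ a_s(y)<sx<b_s(y)\,\},\\
V_t(h)&:=\{\,|x|<h,\ a'_t(x)<ty<b'_t(x)\,\}.
\end{align*}
We call the two stable arcs in $\partial H_s(h)$, and the two unstable arcs in $\partial V_t(h)$, the \emph{ends} of these discs. For $k\geq1$ and $z\in Q\cap f^{-k}(Q)$ put
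\[
G_k(z):=\big(y(z),\,x(f^k(z))\big).
\]

\begin{lem}\label{L:proper}
There is $k_0\geq1$ such that the following holds for all $k\geq k_0$, all $h\leq h_0$ and all $s,t$. Every component $E$ of $H_s(h)\cap f^{-k}(V_t(h))$ is an open disc, and $G_k:E\to(-h,h)^2$ is proper.
\end{lem}

\begin{proof}
A Jordan curve in $E$ bounds a disc in $H_s(h)$ and a disc in $f^{-k}(V_t(h))$. These two discs coincide, as $\Sigma$ is not a sphere. So $E$ is simply connected, and hence an open disc.

The ends of $H_\pm(h_0)$ converge to $p$ under forward iteration, and the ends of $V_\pm(h_0)$ converge to $p$ under backward iteration. None of the four discs has $p$ in its closure. So there is $k_0$ such that, for $k\geq k_0$, the $f^k$-images of the ends of $H_\pm(h_0)$ miss the closures of $V_\pm(h_0)$, and the $f^{-k}$-images of the ends of $V_\pm(h_0)$ miss the closures of $H_\pm(h_0)$.

Let $z\in\partial E$. Then $z\in\overline{H_s(h)}$ and $f^k(z)\in\overline{V_t(h)}$, and at least one of these two points lies on the boundary of its disc. It does not lie on an end. Thus $|y(z)|=h$ or $|x(f^k(z))|=h$, which proves properness.
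\end{proof}

Any two points of $H_s(h)$, or of $V_t(h)$, can be joined inside this disc by at most three horizontal or vertical segments. The integrals of $\lambda$ over segments in $Q$ are uniformly bounded. So Lemma \ref{L:small} gives a constant $C_1>0$, independent of $\varepsilon$, $h$ and $k$, such that
\begin{equation}\label{E:oscillation}
|\tau_k(z')-\tau_k(z)|\ \leq\ C_1+\varepsilon k\,\big(|H_s(h)|+|V_t(h)|\big)
\end{equation}
whenever $z,z'$ lie in one component of $H_s(h)\cap f^{-k}(V_t(h))$ and $|H_s(h)|+|V_t(h)|\leq\alpha(\varepsilon)$.

\subsection{Joining excursions into periodic orbits}

The next definition is a variant of the covering relations used to find periodic orbits by degree theory, compare \cite{ZG}.

\begin{defn}
A \emph{transition} from $s$ to $t$ consists of an integer $k\geq1$, an open set $O\subset H_s(h_0)\cap f^{-k}(V_t(h_0))$, and open intervals $I,I'$, such that $G_k$ maps $O$ properly to $I\times I'$ with non-zero degree. Its \emph{cost} is $\sup_O\tau_k$.
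\end{defn}

Put $D_n:=[\mu^{-n-3},\mu^{-n+3}]$. We define a weighted directed graph $\Gamma$, in which multiple edges are allowed. Its vertices are the triples $(s,t,n)$ with $n\geq1$. Such a vertex stands for the passages of length $n$ through the quadrant $(s,t)$. A transition $(k,O,I,I')$ from $s$ to $t$ gives an edge
\begin{equation}\label{E:edge}
(s,t',n)\longrightarrow(s',t,n')\qquad\text{whenever}\quad t'D_n\subset I\ \text{ and }\ s'D_{n'}\subset I' .
\end{equation}
The \emph{weight} of this edge is the cost of the transition plus $n'\theta+C_0$.

\begin{lem}\label{L:closing}
Every closed walk in $\Gamma$ has non-negative total weight.
\end{lem}

\begin{proof}
Index the edges of the walk cyclically by $j\in\Z/r\Z$. Suppose that the $j$-th edge comes from the transition $(k_j,O_j,I_j,I'_j)$ from $s_j$ to $t_j$. It then ends at a vertex of the form $(s_{j+1},t_j,n_j)$. The product map
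\[
G:=\prod_jG_{k_j}:\ \prod_jO_j\longrightarrow\prod_j(I_j\times I'_j)
\]
is proper and has non-zero degree. On the same domain define $\Psi=(\Psi_j)_j$ by
\[
\Psi_j(z_1,\dots,z_r):=\Big(\mu^{-n_{j-1}}\,y\big(f^{k_{j-1}}(z_{j-1})\big),\ \mu^{-n_j}\,x(z_{j+1})\Big).
\]
This map takes values in the compact convex set $K:=\prod_j\big(t_{j-1}D_{n_{j-1}}\times s_{j+1}D_{n_j}\big)$, which lies in the target of $G$ by \eqref{E:edge}. Fix $q\in K$. For $0\leq u\leq1$, all zeros of $G-(1-u)q-u\Psi$ lie in the compact set $G^{-1}(K)$. By homotopy invariance of the degree, the equation $G=\Psi$ has a solution $(z_j)_j$.

Put $w_j:=f^{k_j}(z_j)$. The equation says that $x(w_j)=\mu^{-n_j}x(z_{j+1})$ and $y(z_{j+1})=\mu^{-n_j}y(w_j)$ for all $j$. In other words, a passage of length $n_j$ leads from $w_j$ to $z_{j+1}$. So the points $z_j$ lie on an interior periodic orbit of $f$. The sum $\sum_j\big(\tau_{k_j}(z_j)+\tau_{n_j}(w_j)\big)$ is non-negative by \eqref{E:tau}, and it is at most the weight of the walk by \eqref{E:passage}.
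\end{proof}

We have two sources of transitions. The first is given by the homoclinic points of Lemma \ref{L:p}. For each pair $(s,t)$ there are a point $q=(su,0)$ and an integer $l\geq1$ such that $f^l(q)=(0,tv)$, where $u,v\in[1,\mu]$, and such that the image of the $x$-axis under $f^l$ is transverse to the $y$-axis at $f^l(q)$. Then $G_l$ is a local diffeomorphism at $q$, and $G_l(q)=(0,0)$. Hence there is $h_1\in(0,h_0]$ such that
\begin{equation}\label{E:homoclinic}
\text{for all $s,t$ there is a transition from $s$ to $t$ with } I=I'=(-h_1,h_1).
\end{equation}

The second source is Lemma \ref{L:proper}. The proper map in that lemma may have degree zero, for instance if it is a fold. However, a part of it always has non-zero degree.

\begin{lem}\label{L:quadrant}
Let $E$ be an open disc, and let $G=(g_1,g_2):E\to(-h,h)^2$ be a proper $C^1$ map such that neither $g_1$ nor $g_2$ has a critical point. Let $z\in E$. Then there are a component $I$ of $(-h,h)\setminus\{g_1(z)\}$, a component $I'$ of $(-h,h)\setminus\{g_2(z)\}$, and a component $O$ of $G^{-1}(I\times I')$, such that the proper map $G:O\to I\times I'$ has non-zero degree.
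\end{lem}

\begin{proof}
Reparametrizing each factor, we may assume that the target is $\R^2$ and that $G(z)=0$. Being proper, $G$ extends to a continuous map between the one-point compactifications $\hat E$ and $S^2=\R^2\cup\{\infty\}$, which are spheres. Let $T\subset S^2$ be the union of the two axes and $\infty$. It is a graph with two vertices and four edges, and its complement consists of the four open quadrants.

The component of $\{g_1=0\}$ through $z$ is not a circle, since $g_1$ would have a critical point inside it. So it is a properly embedded line. Let $r_1$ be one of its halves starting at $z$. Along $r_1$ the function $g_2$ tends to $+\infty$ or to $-\infty$. Thus $G\circ r_1$ is homotopic in $T$, with fixed endpoints $0$ and $\infty$, to one half of the second axis. Similarly there is a half-line $r_2\subset\{g_2=0\}$ from $z$ whose image is homotopic to one half of the first axis. So $r_1-r_2$ is a cycle in $\hat E$ whose image is non-zero in $H_1(T)$.

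Let $A$ be a $2$-chain in $\hat E$ with boundary $r_1-r_2$. The class of $G_*A$ in $H_2(S^2,T)\cong\Z^4$ has non-zero boundary, so $G_*A$ has non-zero multiplicity on some quadrant $P$. Choose $q\in P$. The compact set $G^{-1}(q)$ meets finitely many components $O$ of $G^{-1}(P)$. Each of them is disjoint from $\partial A$, so $A$ has a constant multiplicity $m_O$ on it. By excision, the multiplicity of $G_*A$ at $q$ is $\sum_Om_O\deg(G:O\to P)$. Hence one of these degrees is non-zero.
\end{proof}

\subsection{A closed walk of negative weight}

\begin{proof}[Proof of Theorem \ref{T:estimate}]
For $n\geq1$ consider the open boxes
\[
R_n(s,t):=\{\,1<sx<\mu,\ \ \mu^{-n}<ty<\mu^{1-n}\,\}.
\]
We assume that none of them satisfies \eqref{E:estimate}, and derive a contradiction to Lemma \ref{L:closing}.

\medskip
{\bf Step 1: Constants.} The form $\omega$ has a continuous non-vanishing density on $Q$. So there is $C_2>0$ with
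\begin{equation}\label{E:areas}
|H_s(h)|+|V_t(h)|\leq C_2h,\qquad |R_n(s,t)|\geq\mu^{-n}/C_2
\end{equation}
for all $h\leq h_0$ and all $n,s,t$. We now make the following choices, in this order. Put
\[
C:=4+4\theta+2C_0+C_1 ,
\]
and fix an integer $J\geq8$ with $J\theta>2C$. Put $\varepsilon:=C_2^{-2}\mu^{-J}$, and let $\alpha$ be given by Lemma \ref{L:small}. Finally choose $n_0\geq1$ so large that
\begin{equation}\label{E:n0}
\mu^{4-n_0}\leq\min\{h_1,\alpha/C_2\},\qquad n_0\theta\geq4+C_0+k_0\|\tau\|_\infty .
\end{equation}
Let $n_i:=n_0+iJ$. We write $[s,t]_i$ for the vertex $(s,t,n_i)$ of $\Gamma$, and say that it has \emph{level} $i$.

\medskip
{\bf Step 2: Transitions of very negative cost.} Fix $i\geq1$ and signs $s,t$. Put
\[
n:=n_i-4,\qquad R:=R_n(s,t),\qquad h:=\mu^{J-n}=\mu^{4-n_{i-1}} .
\]
By assumption there are $z\in R$ and $k'\geq1$ such that $f^{k'}(z)\in R$ and $\tau_{k'}(z)+k'|R|\leq4$. Every point of $R$ is the endpoint of a passage of length $n$, and the earlier points of this passage have $|x|<1$, so they are not in $R$. Hence $k:=k'-n\geq1$. Moreover $z\in H_s(h)$ and $f^k(z)\in V_t(h)$, and the point $(y_0,x_0):=G_k(z)$ satisfies
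\begin{equation}\label{E:position}
\mu^{-n}<ty_0<\mu^{1-n},\qquad \mu^{-n}<sx_0<\mu^{1-n}.
\end{equation}
Subtracting the cost of the passage and using \eqref{E:passage}, we get
\begin{equation}\label{E:cheap}
\tau_k(z)+k|R|\ \leq\ 4+C_0-n\theta .
\end{equation}
By \eqref{E:n0} the right hand side is at most $-k_0\|\tau\|_\infty$, so $k\geq k_0$.

Let $E$ be the component of $H_s(h)\cap f^{-k}(V_t(h))$ containing $z$. By \eqref{E:areas} and \eqref{E:n0},
\[
|H_s(h)|+|V_t(h)|\leq\alpha,\qquad \varepsilon\,\big(|H_s(h)|+|V_t(h)|\big)\leq|R| .
\]
So \eqref{E:oscillation} and \eqref{E:cheap} give
\begin{equation}\label{E:cost}
\sup_E\tau_k\ \leq\ 4+C_0+C_1-n\theta\ =\ C-C_0-n_i\theta .
\end{equation}
By Lemma \ref{L:proper} we can apply Lemma \ref{L:quadrant} to $G_k:E\to(-h,h)^2$ and the point $z$. We obtain a transition $T_i(s,t)=(k,O,I,I')$ from $s$ to $t$, with $O\subset E$. Here $I$ is a component of $(-h,h)\setminus\{y_0\}$ and $I'$ is a component of $(-h,h)\setminus\{x_0\}$.

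Call such a component \emph{inner} if it contains $0$, and \emph{outer} otherwise. By \eqref{E:position} and $J\geq8$, the numbers $|y_0|$ and $|x_0|$ lie strictly above $D_{n_i}$ and strictly below $D_{n_{i-1}}$. Also $D_{n_{i-1}}\subset(0,h)$. So by \eqref{E:edge}, the transition $T_i(s,t)$ gives an edge from each of its sources to each of its targets, where these are as follows.
\[
\begin{array}{l|l|l}
 & \text{outer} & \text{inner}\\ \hline
\text{sources, according to } I & [s,t]_{i-1} & [s,-t]_{i-1},\ \ [s,+]_i,\ \ [s,-]_i\\[2pt]
\text{targets, according to } I' & [s,t]_{i-1} & [-s,t]_{i-1},\ \ [+,t]_i,\ \ [-,t]_i
\end{array}
\]
By \eqref{E:cost}, such an edge has weight at most $C$ if it ends in level $i$, and at most $C-J\theta<0$ if it ends in level $i-1$. Note that in all cases there is both a source and a target in level $i-1$.

\medskip
{\bf Step 3: Changing level.} Fix $i\geq1$. Consider the edges from level $i-1$ to level $i-1$ given by the four transitions $T_i(s,t)$. They have negative weight, so by Lemma \ref{L:closing} they form no closed walk. In particular no $T_i(s,t)$ has both $I$ and $I'$ outer. We claim:
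\begin{enumerate}[(a)]
\item for each $t$, at least one of $T_i(+,t)$ and $T_i(-,t)$ has $I'$ inner;
\item for each $s$, at least one of $T_i(s,+)$ and $T_i(s,-)$ has $I$ inner.
\end{enumerate}
In proving these claims we use only the edges just described, and we omit the index $i-1$.

Suppose that (a) fails for $t$. Then both transitions $T_i(\pm,t)$ have $I'$ outer, and hence $I$ inner. So there are edges $[s,-t]\to[s,t]$ for both signs $s$. The transition $T_i(s,-t)$ gives an edge that starts at $[s,-t]$ or at $[s,t]$, and ends at one of the vertices $[\pm,-t]$. Thus from each of the two vertices $[\pm,-t]$ there is a non-empty walk to one of these same two vertices. This produces a closed walk, which is impossible.

Suppose that (b) fails for $s$. Then both transitions $T_i(s,\pm)$ have $I$ outer, and hence $I'$ inner. So there are edges $[s,t]\to[-s,t]$ for both signs $t$. The transition $T_i(-s,t)$ gives an edge that starts at one of the vertices $[-s,\pm]$, and ends at $[-s,t]$ or at $[s,t]$. Thus each of the two vertices $[-s,\pm]$ is reached by a non-empty walk from one of these same two vertices. Again this produces a closed walk. The claims are proved.

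By (a) and the table, every vertex of level $i$ is reached from level $i-1$ by an edge of weight at most $C$. By (b) and the table, every vertex of level $i$ is the start of an edge to level $i-1$ of weight at most $C-J\theta$.

\medskip
{\bf Step 4: Conclusion.} Take any vertex of level $M\geq1$. Applying Step 3 repeatedly, we find a walk from level $0$ to this vertex, and a walk from this vertex to level $0$, whose weights add up to at most $M(2C-J\theta)$.

By \eqref{E:n0} we have $\pm D_{n_0}\subset(-h_1,h_1)$. So the four transitions in \eqref{E:homoclinic} give an edge from any vertex of level $0$ to any vertex of level $0$. Let $W$ be the largest weight of these finitely many edges. It does not depend on $M$. Adding one of these edges, we obtain a closed walk of weight at most
\[
M(2C-J\theta)+W .
\]
Since $J\theta>2C$, this is negative for large $M$, contradicting Lemma \ref{L:closing}. Hence one of the boxes $R_n(s,t)$ satisfies \eqref{E:estimate}.
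\end{proof}

\end{document}
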